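\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On the most entangled degenerate levels of a spin 1/2 and spin $S$ pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which $k$-dimensional subspace of $\CC^2\otimes\CC^n$ has the largest average concurrence. For $k=n-1$ and $k=n+1$ we prove that it is the ground level of, respectively, the antiferromagnetic and the ferromagnetic Heisenberg coupling between spin $1/2$ and spin $(n-1)/2$. The maximizer is unique up to local unitaries and also maximizes the average von Neumann entropy. The result extends to every $k$ such that $|n-k|$ divides $n$. For the least entangled state of a subspace we solve the problem in all dimensions: for $k<n$ the best possible value of its smaller Schmidt weight is $1/\lceil n/(n-k)\rceil$. For the anisotropic spin 1 and 1/2 pair we obtain the average concurrence exactly. It is largest at the isotropic point, contrary to earlier numerical estimates.
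\end{abstract}

\maketitle

\section{Introduction}

Entanglement is usually assigned to a single state. A Hamiltonian with a degenerate ground level, however, selects a whole subspace. Li, Zhu and Zhao \cite{LZZ} proposed to measure the entanglement of such a level by the \emph{average concurrence}, the Haar mean of the concurrence \cite{HW,Rungta} over its unit vectors. They evaluated it numerically for a spin 1 and 1/2 pair with anisotropic coupling. A second measure is the entanglement of the least entangled vector \cite{GW}. In both cases one would like to know how large the measure can be at a given degeneracy, and which level is the most entangled.

Averages have mostly been computed for prescribed subspaces, such as the full space \cite{Lubkin,Page} or a symmetry sector \cite{CHK}. The mean purity is easy to optimize, because it depends only on the two partial traces of the projector onto the subspace. It is smallest when both are proportional to the identity, and such configurations with one qubit were classified by Bryan \emph{et al.} \cite{BLRV}. Through Jensen's inequality this bounds the average concurrence, but sharply only if the concurrence is constant on the optimal subspace. That happens for maximally entangled subspaces and for the qubit--qutrit doublet of Refs.~\cite{VDC,LZCS}. In general the concurrence and the entropy involve all moments of the purity.

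For the least entangled vector, Hayden, Leung and Winter \cite{HLW} showed that large random subspaces can be highly entangled. In $\CC^2\otimes\CC^n$ the two extreme cases are known. A subspace without product vectors has dimension at most $n-1$ \cite{Partha}, and a maximally entangled subspace has dimension at most $\lfloor n/2\rfloor$ \cite{GW,LZCS}. In dimension $n-1$, Demianowicz and Augusiak \cite{DA} gave a subspace with geometric measure $\sin^2(\pi/2n)$, and the construction of Derksen and Lovitz \cite{DL} reaches $1/n$. We know of no matching upper bound in the literature.

Here we show that the Heisenberg multiplets solve both extremal problems. The optimization is over subspaces, unlike that of Lieb and Solovej \cite{LS}, who fix a covariant channel and optimize over input states. In Sec.~\ref{sec:setup} we introduce the measures and the multiplets. In Sec.~\ref{sec:sum} we derive a sum rule obeyed by every subspace, and in Sec.~\ref{sec:average} we use it to maximize the average entanglement. In Sec.~\ref{sec:super} we evaluate the maxima and return to the model of Ref.~\cite{LZZ}. In Sec.~\ref{sec:mix} we treat the least entangled state, and with it all mixtures. The last section summarizes the results and states what remains open.

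\section{Concurrence and the spin multiplets}\label{sec:setup}

For a unit vector $\psi\in\CC^2\otimes\CC^n$, let $\rho_\psi$ be the reduced state of the qubit and let $\lambda\le 1/2$ be its smaller eigenvalue. Put
\[
y=\det\rho_\psi=\lambda(1-\lambda).
\]
The concurrence, which is the norm of the concurrence vector of Ref.~\cite{LZZ}, is $C=2\sqrt y$. We call an entanglement measure \emph{admissible} if
\begin{equation}\label{adm}
E(\psi)=\int_{(0,\infty)}\frac{y}{y+t(t+1)}\,dw(t)
\end{equation}
for a nonzero positive measure $w$ that makes the integral finite at $y=1/4$.

Every power $C^p$ with $0<p<2$ is admissible. To see this, put $q=t(t+1)$ in
\[
y^{p/2}=\frac{\sin(\pi p/2)}{\pi}\int_0^\infty\frac{y}{y+q}\,q^{p/2-1}dq .
\]
In particular the concurrence and the pure-state negativity $C/2$ are admissible. So is the von Neumann entropy. Indeed,
\[
-\lambda\ln\lambda=\int_0^\infty\frac{y\,dt}{(t+\lambda)(t+1)},
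\]
and adding the same formula for $1-\lambda$ gives (\ref{adm}) with $dw=(2t+1)\,dt/(t+1)$.

Let $V\subset\CC^2\otimes\CC^n$ be a subspace of dimension $k$, with projector $P$, and let $Q$ be the partial trace of $P$ over the qubit. We write $\av{\cdot}_V$ for the Haar average over unit vectors of $V$, so the average concurrence is $\mathcal C_{av}=\av{C}_V$. For $k\ne n$ we set
\[
h=\frac{n-k}{n},\qquad d=|n-k|,\qquad m=\frac nd=\frac1{|h|}.
\]

For an orthonormal qubit basis $x,x^\perp$, define maps from $V$ to $\CC^n$ by
\[
M_x\psi=(\bra{x}\otimes1)\psi,\qquad L_x\psi=(\bra{x^\perp}\otimes1)\psi .
\]
The operator $N_x=M_x^\dagger M_x$ on $V$ satisfies
\begin{equation}\label{N}
\bra\psi N_x\ket\psi=\bra x\rho_\psi\ket x,\qquad L_x^\dagger L_x=1-N_x .
\end{equation}
We denote by $\int dx$ the normalized uniform average over the Bloch sphere.

Suppose that $m$ is an integer. Let $\CC^n$ carry $d$ copies of spin $S=(m-1)/2$, and let $W^{\pm}_{m,d}$ be the subspace of total spin $S\pm1/2$. Its dimension is $n\pm d$. The space $W^-_{m,d}$ is the ground level of $\bm\sigma\cdot\bm S$, and $W^+_{m,d}$ is that of $-\bm\sigma\cdot\bm S$. By the projection theorem, $P\bm\sigma P=\pm(2/m)\bm J$ on these spaces, where $\bm J$ is the total spin. Hence, for every $x$, the eigenvalues of $N_x$ are
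\begin{equation}\label{spec}
\begin{aligned}
&j/m,\quad j=1,\dots,m-1, &&\text{on } W^-_{m,d},\\
&j/m,\quad j=0,\dots,m, &&\text{on } W^+_{m,d},
\end{aligned}
\end{equation}
each repeated $d$ times.

The multiplets are recognized by their partial trace. The next lemma is a form of the classification in Ref.~\cite{BLRV}, and we include a direct proof.

\begin{lemma}\label{rigid}
Let $k\neq n$ and $Q=(1-h)1$. Then $m$ is an integer. Up to a unitary on $\CC^n$, $V$ equals $W^-_{m,d}$ if $k<n$ and $W^+_{m,d}$ if $k>n$.
\end{lemma}

\emph{Proof.} Expanding in Pauli matrices, we can write
\[
2P-1=-h(1+2\bm\sigma\cdot\bm S)
\]
with three Hermitian operators $S_i$ on $\CC^n$. Since $(\bm\sigma\cdot\bm S)^2=\bm S^2+i\bm\sigma\cdot(\bm S\times\bm S)$, the condition $(2P-1)^2=1$ gives
\[
\bm S\times\bm S=i\bm S,\qquad \bm S^2=(m^2-1)/4 .
\]
So $\CC^n$ is a sum of copies of spin $S=(m-1)/2$. On total spin $S\pm1/2$ the operator $1+2\bm\sigma\cdot\bm S$ equals $\pm m$, which identifies $P$. \hfill$\Box$

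\section{A sum rule on the Bloch sphere}\label{sec:sum}

Consider the operators on $\CC^n$
\[
A_x=1-L_xL_x^\dagger,\qquad B_x=M_xM_x^\dagger .
\]
Their spectra lie in $[0,1]$, and $A_x-B_x=1-Q$ does not depend on $x$.

\begin{lemma}\label{sum}
For every subspace $V$ and every $t>0$,
\begin{equation}\label{rule}
\int dx\,\tr\bigl[(t+A_x)^{-1}(t+B_x)^{-1}\bigr]=\frac{n}{t(t+1)} .
\end{equation}
\end{lemma}

\emph{Proof.} As in the standard computation of a Chern number, we integrate the Laplacian of a log-determinant. Let $f(x)=\ln\det(t+N_x)$. Fix $x$ and drop it from the notation. The vectors
\[
x(z)=\frac{x+\bar z\,x^\perp}{\sqrt{1+|z|^2}}
\]
define a stereographic coordinate $z$ centred at $x$. The Laplacian of the unit sphere at $x$ is $\partial_z\partial_{\bar z}$ at $z=0$. We have $M_{x(z)}=(M+zL)/\sqrt{1+|z|^2}$, and so
\[
\begin{aligned}
N_{x(z)}={}&N+zM^\dagger L+\bar zL^\dagger M\\
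&+|z|^2(L^\dagger L-M^\dagger M)+O(|z|^3).
\end{aligned}
\]
Put $K=(t+N)^{-1}$, $X=MKM^\dagger$ and $Y=LKL^\dagger$. The coefficient of $|z|^2$ in $f$ is
\[
\begin{aligned}
\nabla^2f&=\tr K(L^\dagger L-M^\dagger M)-\tr(KM^\dagger LKL^\dagger M)\\
&=\tr\bigl[(1-X)(1+Y)\bigr]-n .
\end{aligned}
\]
By (\ref{N}), $K=(t+M^\dagger M)^{-1}=(t+1-L^\dagger L)^{-1}$. Therefore
\[
1-X=t(t+B)^{-1},\qquad 1+Y=(t+1)(t+A)^{-1}.
\]
The integral of $\nabla^2f$ over the sphere vanishes, which is (\ref{rule}). \hfill$\Box$

The sum rule has a probabilistic meaning. Let $\ket{a_i}$ and $\ket{b_j}$ be orthonormal eigenbases of $A_x$ and $B_x$, with eigenvalues $a_i$ and $b_j$. Using a device familiar from Ref.~\cite{NS}, define a probability measure $\nu$ on $[0,1]^2$ by
\[
\int F(a,b)\,d\nu=\frac1n\int dx\sum_{i,j}F(a_i,b_j)\,|\langle a_i|b_j\rangle|^2 .
\]
The operators $MM^\dagger$ and $M^\dagger M$ have the same nonzero eigenvalues, and the same holds for $L$. Thus, for either sign of $h$ and any continuous $\phi$,
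\begin{equation}\label{marg}
\begin{aligned}
\int\phi(a)\,d\nu&=\frac1n\int dx\,\tr\phi(N_x)+h\,\phi(1),\\
\int\phi(b)\,d\nu&=\frac1n\int dx\,\tr\phi(N_x)+h\,\phi(0).
\end{aligned}
\end{equation}
From $A_x-B_x=1-Q$ we also get
\begin{equation}\label{var}
\int(a-b-h)^2\,d\nu=\frac1n\tr(1-h-Q)^2 .
\end{equation}

\begin{lemma}\label{unif}
Draw $(a,b)$ from $\nu$ and, independently, $\theta$ uniformly from $[0,1]$. Then $\theta a+(1-\theta)b$ is uniformly distributed on $[0,1]$.
\end{lemma}

\emph{Proof.} The mean of $(t+u)^{-2}$ over the segment between $a$ and $b$ is $1/[(t+a)(t+b)]$. So (\ref{rule}) says that $(t+u)^{-2}$ has the same expectation for $u=\theta a+(1-\theta)b$ as for $u$ uniform on $[0,1]$. Expansion in $1/t$ shows that the two distributions have the same moments. Both live on $[0,1]$, so they coincide. \hfill$\Box$

\section{Maximal average concurrence of a subspace}\label{sec:average}

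\begin{theorem}\label{main}
Let $V\subset\CC^2\otimes\CC^n$ have dimension $k\ge2$, $k\ne n$, and let $E$ be admissible, for example the concurrence or the von Neumann entropy. Suppose that $d=|n-k|$ divides $n$. Let $W=W^-_{m,d}$ if $k<n$ and $W=W^+_{m,d}$ if $k>n$. Then
\[
\av{E}_V\le\av{E}_W ,
\]
with equality if and only if $V=(1\otimes U)W$ for a unitary $U$. If $d$ does not divide $n$, the bound (\ref{general}) below still holds and is strict.
\end{theorem}

We first compare the averaged spectrum of $N_x$ with the equally spaced spectrum (\ref{spec}), and then pass to the entanglement.

\subsection{The spectrum of $N_x$}

Equation (\ref{marg}) expresses the spectrum of $N_x$ through the endpoints of the random segment, while Lemma~\ref{unif} fixes averages along the segment. We connect the two by a sharp trapezoid inequality.

\begin{lemma}\label{trap}
For real $\omega\ne0$ put
\[
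\kappa=\frac{\omega^2}{\sinh^2\omega},\qquad \eta=\coth\omega-\frac{\kappa}{\omega}.
\]
Then for all real $\zeta$,
\begin{equation}\label{cosh}
\cosh\zeta\ \ge\ \kappa\,\frac{\sinh\zeta}{\zeta}+\eta\sinh\zeta ,
\end{equation}
with equality only at $\zeta=\omega$.
\end{lemma}

\emph{Proof.} Changing the signs of both $\zeta$ and $\omega$ leaves (\ref{cosh}) unchanged, so let $\omega>0$. Then $0<\kappa<1$, and $\eta>0$ because $\sinh\omega\cosh\omega>\omega$. For $\zeta\le0$ the inequality is strict, since $\cosh\zeta\ge\sinh\zeta/\zeta>0$ and $\sinh\zeta\le0$.

For $\zeta>0$ it reads $\coth\zeta-\kappa/\zeta\ge\eta$. The left side has derivative $(\kappa-\zeta^2/\sinh^2\zeta)/\zeta^2$. Since $\zeta/\sinh\zeta$ is strictly decreasing, the unique minimum is at $\zeta=\omega$, where the value is $\eta$. \hfill$\Box$

Fix $s>0$. Take $\omega=sh/2$ and $\zeta=s(a-b)/2$, and multiply (\ref{cosh}) by $e^{-s(a+b)/2}$. This gives
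\begin{equation}\label{point}
\begin{aligned}
\frac{e^{-sa}+e^{-sb}}2\ge{}&\kappa\int_0^1e^{-s[\theta a+(1-\theta)b]}d\theta\\
&+\eta\,\frac{e^{-sb}-e^{-sa}}2 ,
\end{aligned}
\end{equation}
with equality only if $a-b=h$. Now integrate against $\nu$. By Lemma~\ref{unif} and (\ref{marg}), the right side becomes
\[
(1-e^{-s})\Bigl(\frac\kappa s+\frac{\eta h}2\Bigr)=\frac h2(1-e^{-s})\coth\frac{sh}2 .
\]
Applying (\ref{marg}) to the left side, we obtain
\begin{equation}\label{heat}
\int dx\,\tr e^{-sN_x}\ge Z(s),
\end{equation}
where
\[
Z(s)=\frac{n-k}2\Bigl[(1-e^{-s})\coth\frac{sh}2-1-e^{-s}\Bigr].
\]
If equality holds for some $s>0$, then $a-b=h$ almost surely, and (\ref{var}) gives $Q=(1-h)1$.

When $m$ is an integer, summing a geometric series shows that $Z(s)=d\sum_je^{-sj/m}$, with $j$ ranging as in (\ref{spec}). So $Z(s)$ is exactly $\tr e^{-sN_x}$ for the multiplet $W$.

Next we use Frullani's integral
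\[
\ln(t+\mu)=\int_0^\infty\bigl(e^{-s}-e^{-s(t+\mu)}\bigr)\frac{ds}s .
\]
It turns (\ref{heat}) into
\begin{equation}\label{logdet}
\int dx\,\ln\det(t+N_x)\le\Lambda(t)\qquad(t>0),
\end{equation}
where
\[
\Lambda(t)=\int_0^\infty\bigl[ke^{-s}-e^{-st}Z(s)\bigr]\frac{ds}s .
\]
This integral converges because $Z$ is bounded on $s>0$ and $Z(s)=k+O(s)$. Jensen's inequality now gives
\begin{equation}\label{invdet}
\int\frac{dx}{\det(t+N_x)}\ge e^{-\Lambda(t)} .
\end{equation}
For $W$ this is an equality, since its spectrum does not depend on $x$. Conversely, equality in (\ref{invdet}) at a single $t>0$ forces equality in (\ref{logdet}), hence in (\ref{heat}), and hence $Q=(1-h)1$.

\subsection{From the spectrum to the entanglement}

Put $u=\bra x\rho_\psi\ket x$. For fixed $\psi$ and uniform $x$, the variable $u$ is uniform on $[\lambda,1-\lambda]$ by Archimedes' theorem. Thus
\[
\int\frac{dx}{(t+u)^2}=\frac1{(t+\lambda)(t+1-\lambda)}=\frac1{y+t(t+1)} .
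\]
Define $R_V(t)=\int dx\,\av{(t+u)^{-2}}_V$. Then (\ref{adm}) gives
\begin{equation}\label{ER}
\av{E}_V=\int\bigl[1-t(t+1)R_V(t)\bigr]\,dw(t).
\end{equation}

For fixed $x$ we have $u=\bra\psi N_x\ket\psi$. Evaluating the Gaussian integral of $\exp[-\bra v(t+N_x)\ket v]$ over $V$ in polar coordinates gives
\begin{equation}\label{gauss}
\av{(t+u)^{-k}}_V=\frac1{\det(t+N_x)} .
\end{equation}
For $k\ge3$ we also have the beta integral
\[
\frac1{(t+u)^2}=(k-1)(k-2)\int_t^\infty\frac{(\tau-t)^{k-3}}{(\tau+u)^k}\,d\tau .
\]
Combining these with (\ref{invdet}), we find $R_V(t)\ge R_*(t)$. Here $R_*(t)=e^{-\Lambda(t)}$ for $k=2$, and for $k\ge3$
\[
R_*(t)=(k-1)(k-2)\int_t^\infty(\tau-t)^{k-3}e^{-\Lambda(\tau)}d\tau .
\]
Therefore
\begin{equation}\label{general}
\av{E}_V\le\int\bigl[1-t(t+1)R_*(t)\bigr]\,dw(t),
\end{equation}
and the right side depends only on $E$, $n$ and $k$.

If $m$ is an integer, every step is an equality for $W$ and its images under local unitaries. The right side of (\ref{general}) is then $\av{E}_W$. Conversely, suppose that equality holds in (\ref{general}). Since $w\neq0$, we have $R_V(t)=R_*(t)$ for some $t>0$. Then (\ref{invdet}) is an equality at some positive argument, so $Q=(1-h)1$. By Lemma~\ref{rigid}, $m$ is an integer and $V=(1\otimes U)W$. This proves Theorem~\ref{main}. \hfill$\Box$

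\section{Superpositions of ground states}\label{sec:super}

The case $d=1$ of Theorem~\ref{main} concerns a spin $1/2$ coupled to a single spin $S$. No Hamiltonian of this pair has a level of degeneracy $2S$ or $2S+2$ whose average concurrence exceeds that of the corresponding Heisenberg ground level. We now evaluate these maxima.

\subsection{Isotropic coupling}

Let $r=1-2\lambda$, so that $C=\sqrt{1-r^2}$, and put
\[
g(v)=\frac{d}{dv}\Bigl[v\sqrt{1-v^2}\Bigr].
\]
The mean of $g$ over $[-r,r]$ is $C$. Since $2u-1$ is uniform on this interval,
\[
\mathcal C_{av}=\int dx\,\av{g(2u-1)}_V .
\]
For fixed $x$, the density of $2u-1$ is the B-spline whose knots are the eigenvalues of $2N_x-1$ \cite{Dunkl}. Equivalently, by the Hermite--Genocchi formula, the inner average is $(k-1)!$ times the divided difference at these knots of a $(k-1)$-fold primitive $G$ of $g$.

For $W^\pm_{m,1}$ we have $k=m\pm1$, and the knots are equally spaced by (\ref{spec}). The largest average concurrence in dimension $k=n\pm1\ge2$, where $m=n$, is therefore
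\begin{equation}\label{value}
\Bigl(\frac n2\Bigr)^{k-1}\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}{j}\,G\Bigl(\frac{2j-k+1}n\Bigr).
\end{equation}
For $k=2,3,4$ one may take $G$ to be, respectively,
\begin{gather*}
v\sqrt{1-v^2},\qquad -\tfrac13(1-v^2)^{3/2},\\
-\tfrac1{24}\bigl[v(5-2v^2)\sqrt{1-v^2}+3\arcsin v\bigr].
\end{gather*}
The maxima for $(n,k)=(2,3)$, $(3,2)$ and $(4,3)$ are $2/3$, $2\sqrt2/3$ and $8/3-\sqrt3$. For $(n,k)=(3,4)$ the maximum is
\begin{equation}\label{quartet}
\frac{43\sqrt2}{48}+\frac{81}{32}\arcsin\frac13-\frac{27\pi}{64}\approx0.802 .
\end{equation}

\subsection{Anisotropic spin 1 and 1/2 pair}

In zero field the model of Ref.~\cite{LZZ} is
\[
H=\tfrac12(\sigma_xS_x+\sigma_yS_y+\Delta\,\sigma_zS_z),\qquad S=1 .
\]
For $\Delta<-1$ the ground level is spanned by $\ket{\uparrow\Uparrow}$ and $\ket{\downarrow\Downarrow}$, and $\mathcal C_{av}=\pi/4$, as found there.

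At $\Delta=-1$, conjugation by $\sigma_z$ maps $H$ to $-\bm\sigma\cdot\bm S/2$. The fourfold ground level is thus locally equivalent to $W^+_{3,1}$. Its average concurrence is (\ref{quartet}), the largest of any four-dimensional subspace.

For $\Delta>-1$ put
\[
\gamma=\frac{\Delta}{\sqrt{\Delta^2+8}},\quad \alpha=\sqrt{\frac{1-\gamma}2},\quad \beta=\sqrt{\frac{1+\gamma}2}.
\]
The ground states are
\[
c_1\bigl(\alpha\ket{\downarrow0}-\beta\ket{\uparrow\Downarrow}\bigr)+c_2\bigl(\beta\ket{\downarrow\Uparrow}-\alpha\ket{\uparrow0}\bigr).
\]
The variable $\xi=|c_1|^2-|c_2|^2$ is uniform on $[-1,1]$. The diagonal entries of $\rho_\psi$ differ by $\gamma\xi$, and the off-diagonal entry has modulus $\alpha^2|c_1c_2|$. Hence $r^2=\gamma^2\xi^2+\alpha^4(1-\xi^2)$, and
\begin{equation}\label{xxz}
\mathcal C_{av}=\int_0^1\sqrt{1-\alpha^4-(\gamma^2-\alpha^4)\xi^2}\;d\xi .
\end{equation}
This elementary integral equals $\frac12+\frac38\ln3\approx0.912$ at $\Delta=0$ and $2\sqrt2/3\approx0.943$ at $\Delta=1$. It tends to $\pi/4$ as $\Delta\to\infty$. Here $Q=\operatorname{diag}(\beta^2,2\alpha^2,\beta^2)$, which is proportional to the identity only at $\Delta=1$. By Theorem~\ref{main} and the two values for $\Delta\le-1$, the isotropic point $\Delta=1$ is the unique global maximum.

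These values correct Ref.~\cite{LZZ}, which reports $0.62$ at $\Delta=-1$, a local maximum $0.76$ near $\Delta=0.1$, and an overall maximum $0.785$. Its formula for the concurrence of a state in the doublet agrees with ours once the squared coefficients in it are read as squared moduli. At $\Delta=1$ no averaging is needed to check the value, since every ground state has $r=1/3$.

\section{The least entangled state and mixtures}\label{sec:mix}

Let $\varepsilon(V)$ be the minimum of $\lambda$ over unit vectors of $V$. This is the geometric measure of the subspace \cite{DA,DL}. Every pure-state entanglement monotone is here a nondecreasing function of $\lambda$. Its value at $\lambda=\varepsilon(V)$ is thus the exact minimum of its convex roof over all mixtures supported on $V$.

By (\ref{N}), $\varepsilon(V)$ is the smallest eigenvalue attained by any $N_x$. All eigenvalues of all $N_x$ then lie in $[\varepsilon(V),1-\varepsilon(V)]$. For $k\ge n$ some $M_x$ has a kernel, so $\varepsilon(V)=0$.

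\begin{theorem}\label{min}
For $1\le k<n$,
\[
\max_{\dim V=k}\varepsilon(V)=\frac1{\lceil n/(n-k)\rceil}.
\]
If $n-k$ divides $n$, the only maximizer is $W^-_{m,d}$, up to a unitary on $\CC^n$.
\end{theorem}

\emph{Proof.} We may assume $\varepsilon=\varepsilon(V)>0$, so that every $M_x$ is injective.

(i) \emph{The bound $\varepsilon\le h$.} The operator $B_x$ has a $d$-dimensional kernel, its other eigenvalues are at least $\varepsilon$, and $A_x\ge\varepsilon$. So $\nu\{b=0\}=h$. The point $\theta a+(1-\theta)b$ can be smaller than $\varepsilon$ only when $b=0$, and then this happens with probability $\varepsilon/a$. Lemma~\ref{unif} gives
\begin{equation}\label{first}
1=\int_{\{b=0\}}\frac{d\nu}{a}\le\frac h\varepsilon .
\end{equation}

(ii) \emph{Rounding.} Put $M=M_\uparrow$ and $L=L_\uparrow$. We use Kronecker's canonical form \cite{Gantmacher}. If every nontrivial linear combination of two $n\times k$ matrices is injective, then in suitable bases, not necessarily orthogonal, the pair is a direct sum of $n-k$ blocks of sizes $(k_i+1)\times k_i$, with $k_i\ge0$.

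The largest block has $k'\ge\lceil k/d\rceil$ columns. It gives a $k'$-dimensional subspace $V'\subset V$ that lies in $\CC^2\otimes\mathcal H'$, where $\dim\mathcal H'=k'+1$. Applying (i) to $V'$ in this smaller system,
\[
\varepsilon(V)\le\varepsilon(V')\le\frac1{k'+1}\le\frac1{\lceil n/d\rceil}.
\]

(iii) \emph{Attainment.} Write $n=m_1+\dots+m_d$ with $1\le m_i\le\lceil n/d\rceil$. Split $\CC^n$ into orthogonal pieces of these dimensions and take $V=\bigoplus_iW^-_{m_i,1}$. Its dimension is $n-d=k$. The operator $N_x$ is block diagonal, and by (\ref{spec}) its eigenvalues are at least $1/\lceil n/d\rceil$.

(iv) \emph{Uniqueness.} Suppose that $\varepsilon=h$. Then (\ref{first}) forces $a=h$ almost everywhere on $\{b=0\}$. Let $\Pi_x$ project onto the kernel of $B_x$; it depends continuously on $x$. We have $\int dx\,\tr[\Pi_x(A_x-h)]=0$ and $A_x-h\ge0$. Hence $(A_x-h)\Pi_x=0$ for every $x$.

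Put $T=1-h-Q=A_x-B_x-h$. Then $T\Pi_x=0$, so the range of the Hermitian operator $T$ lies in the range of every $M_x$. For $v$ in the range of $T$, the equation
\[
(M+zL)\psi(z)=v
\]
therefore has a unique solution for each $z\in\CC$. The solution is holomorphic in $z$, as one sees by locally inverting a nonsingular $k\times k$ submatrix. It satisfies
\[
\varepsilon(1+|z|^2)\|\psi(z)\|^2\le\|v\|^2 .
\]
By Liouville's theorem $\psi(z)=0$, so $v=0$. Thus $T=0$, and Lemma~\ref{rigid} applies. \hfill$\Box$

For $k=n-1$ the optimal subspace is the qubit--qudit case of the construction of Derksen and Lovitz \cite{DL}. Theorem~\ref{min} shows that their value $1/n$ cannot be improved and that no inequivalent subspace reaches it.

The theorem can also be read as a statement about dimension. For $0<\epsilon\le1/2$, the largest subspace of $\CC^2\otimes\CC^n$ in which every state has $\lambda\ge\epsilon$ has dimension exactly
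\begin{equation}\label{dim}
n-\left\lceil\frac{n}{\lfloor1/\epsilon\rfloor}\right\rceil .
\end{equation}
Indeed, $\lceil n/d\rceil\le1/\epsilon$ is equivalent to $d\ge n/\lfloor1/\epsilon\rfloor$. Formula (\ref{dim}) gives $n-1$ for $\epsilon\le1/n$ and $\lfloor n/2\rfloor$ for $\epsilon=1/2$. It recovers the two known cases \cite{Partha,GW} and determines all those between them.

\section{Summary and discussion}

We have shown that the two Heisenberg multiplets of a spin $1/2$ and spin $S$ pair are, for every $S$, the most entangled subspaces of their dimensions on average. They are the unique maximizers of the average concurrence, the average entropy and every other measure of the form (\ref{adm}). The same holds when the spin $S$ carries an additional $d$-fold degeneracy. For the least entangled state we have found the optimum for every $n$ and $k$. Both results come from the sum rule (\ref{rule}). For the spin 1 and 1/2 pair they explain the role of the two points $\Delta=\pm1$: at each of them the ground level has the largest average concurrence allowed by its degeneracy.

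Some cases are not settled. When $n/2<k<2n$ and $|n-k|$ does not divide $n$, including $k=n$, we have not determined the maximal average. For $k\neq n$ the bound (\ref{general}) applies but is not attained, and direct sums of multiplets with nearly equal spins are natural candidates. We also do not know whether Theorem~\ref{main} holds for every entanglement monotone, or what replaces it when neither part is a qubit.

\end{document}
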